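\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Ebenfelt and Son proved that some closed, strictly pseudoconvex, real
algebraic hypersurfaces in $\bC^{n+1}$ admit no nonconstant local holomorphic
mapping into a compact, strictly pseudoconvex, real algebraic hypersurface of
any dimension. We give a short, elementary proof. It rescales a convex
hypersurface at its only weakly pseudoconvex point and inspects the first term
of a Puiseux series.
\end{abstract}

\title[Non-embeddable algebraic hypersurfaces]
{A short proof of the existence of non-embeddable strictly pseudoconvex
algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
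\maketitle

\section{Introduction}

A theorem of Webster \cite{W} embeds every Levi nondegenerate, real algebraic
hypersurface locally into a hyperquadric, with no control on the signature.
Forstneri\v c \cite{Fo} and Faran \cite{Fa} showed that most strictly
pseudoconvex, real analytic hypersurfaces embed into no sphere, and
Forstneri\v c asked what happens for real algebraic ones. Ebenfelt and Son
\cite{ES} and Huang and Zaitsev \cite{HZ} found algebraic examples for which
spheres, and even all compact, strictly pseudoconvex, real algebraic targets,
are excluded. The purpose of this paper is to give a simpler proof of the main
theorem of \cite{ES}.

A \emph{hypersurface} will be a connected $C^\infty$ submanifold of real
codimension one. It is \emph{real algebraic} if a nonzero real polynomial
vanishes on it. A \emph{local mapping} of $M$ into $M'$ is a holomorphic
mapping $H$, defined on a connected open set $W$ that meets $M$, with
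$H(M\cap W)\subset M'$.

\begin{theorem}[{\cite[Theorem 1.1]{ES}}]\label{closed}
For every $n\geq1$ there is a closed, strictly pseudoconvex, real algebraic
hypersurface in $\bC^{n+1}$ all of whose local mappings into compact, strictly
pseudoconvex, real algebraic hypersurfaces, of any dimension, are constant.
\end{theorem}

The same argument gives the companion result for compact sources.

\begin{theorem}[{\cite[Theorem 1.2]{ES}}]\label{compact}
For every $n\geq1$ there is a compact, real algebraic hypersurface in
$\bC^{n+1}$, strictly pseudoconvex at all points but one, all of whose local
mappings into compact, strictly pseudoconvex, real algebraic hypersurfaces, of
any dimension, are constant.
\end{theorem}

Both follow from an obstruction that can be read off a defining function. Write
$Z=(z,w)\in\bC^n\times\bC$, give $z,\bar z$ weight $1$ and $w,\bar w$ weight
$4$, and let $|\re z|$ be the Euclidean norm of $(\re z_1,\dots,\re z_n)$.

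\begin{theorem}\label{obstruction}
Let $M\subset\bC^{n+1}$ be a real algebraic hypersurface through $0$, strictly
pseudoconvex away from $0$. Assume that near $0$ it is the zero set of a real
polynomial
\begin{equation}\label{form}
\rho=-\im w+|\re z|^4+(\text{terms of weight at least }5).
\end{equation}
Then every local mapping of $M$ into a compact, strictly pseudoconvex, real
algebraic hypersurface is constant.
\end{theorem}

The two earlier proofs work at the weakly pseudoconvex point itself, where the
mapping may a priori be singular. Ebenfelt and Son reach that point by the
continuation theorem of Shafikov and Verma \cite{SV}. They then use attached
analytic discs, a Hopf lemma, and a bound for the multiplicity by the essential
type. Huang and Zaitsev \cite[\S3]{HZ} start from the algebraicity of the
mapping and control its branches near a Kohn--Nirenberg point. This takes a
monodromy argument with Segre varieties and, again, attached discs.

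Here the mapping is never extended to the bad point, and none of these tools for
studying it there is needed. The closest earlier idea is in \cite[\S2.3]{HZ}:
if $M$ is Levi degenerate along a generic submanifold, then an algebraic mapping
is regular at most points of that submanifold, and a contradiction follows
quickly. Such an $M$ is of no direct use for the theorems above, because a
generic submanifold cannot be sent to infinity. Our observation is that it is
enough for the \emph{scaling limit} of $M$ to degenerate in this way. The limit
$\im w=|\re z|^4$ does so, although $M$ has only one degenerate point.

The continuation of an algebraic mapping along $M$ is also taken from
\cite{HZ}. Rescaling is a standard method, due in this subject to Pinchuk
\cite{P}. The projective transformation that leads from Theorem~\ref{compact}
to Theorem~\ref{closed} is the one used in \cite{ES}. The only theorem on CR
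mappings that we need is Huang's algebraicity theorem \cite{H}, which is also
used in \cite{HZ}. So that nothing is hidden in that citation, a short proof of
it is included in Section~\ref{alg}.

\section{Preliminaries}

A holomorphic germ $h$ is \emph{algebraic} if $P(Z,h(Z))\equiv0$ for some
nonzero polynomial $P$. A mapping is algebraic if its components are. Sums,
products, derivatives and compositions of algebraic germs are algebraic, and so
are the solutions that the implicit function theorem produces from algebraic
equations \cite[Chapter V]{BER}.

A $C^\infty$ submanifold contained in a real analytic set of the same dimension
is real analytic \cite[Chapter VI]{Ma}. Hence a real algebraic hypersurface has
real analytic local defining functions with algebraic complexification. At a
strictly pseudoconvex point, such a function $\rho'$ becomes strictly
plurisubharmonic when it is replaced by $\pm\rho'+C\rho'^{\,2}$ with $C$ large.

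We shall often use that a holomorphic function on a connected open set of
$\bC^k$ is zero if it vanishes on a piece of a real hypersurface, or of a
totally real submanifold of dimension $k$.

\begin{theorem}[Huang \cite{H}]\label{huang}
Let $M\subset\bC^{n+1}$ and $M'\subset\bC^{N+1}$, with $n,N\geq1$, be strictly
pseudoconvex, real algebraic hypersurfaces. Every local mapping of $M$ into $M'$
is algebraic.
\end{theorem}

Finally, we fix the notation for rescaling. For $\rho$ as in \eqref{form}, put
\[
\delta_t(z,w)=(tz,t^4w),\qquad \rho_t=t^{-4}\rho\circ\delta_t .
\]
We allow $t$ to be complex in $\delta_t$, but keep it real in $\rho_t$. Then
$\rho_t(Z)$ is a polynomial in $(t,Z,\bar Z)$, and its value at $t=0$ is
$\rho_0=-\im w+|\re z|^4$. Let
\[
M_0=\{\rho_0=0\},\qquad R=\{\re z=0,\ \im w=0\}\subset M_0 .
\]
The subspace $R$ is totally real of dimension $n+1$.

\section{Two lemmas and the proof of Theorem \ref{obstruction}}

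The first lemma expands a local mapping in a Puiseux series in the scaling
parameter.

\begin{lemma}\label{puiseux}
Let $M$ be as in Theorem~$\ref{obstruction}$, and let $H$ be a nonconstant local
mapping of $M$ into a compact, strictly pseudoconvex, real algebraic
hypersurface $M'$. Then there are an integer $m\geq1$, a point $q\in R$, and a
holomorphic mapping
\[
F(s,Z)=\sum_{k\geq0}s^kF_k(Z)
\]
near $(0,q)\in\bC\times\bC^{n+1}$ such that some $F_k$ is nonconstant and
\begin{equation}\label{into}
F(s,Z)\in M'\quad\text{whenever } s\geq0 \text{ and } \rho_{s^m}(Z)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{huang}, applied away from $0$, each component $H_j$ satisfies an
irreducible polynomial equation $P_j(Z,H_j)=0$. Let $\Delta(Z)\not\equiv0$ be
the product of the leading coefficients and the discriminants of the
$P_j(Z,\cdot)$, and let $E=\{\Delta=0\}$. Then $H$ continues along every path in
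$\bC^{n+1}\setminus E$, with finitely many branches.

Since $M$ contains no piece of a complex hypersurface, the real analytic set
$M\cap E$ has dimension at most $2n-1$. So $M\setminus E$ is connected and dense
in $M$. \emph{Continuation along a path in $M\setminus E$ preserves the property
of sending $M$ into $M'$.} Indeed, the set of times at which the property holds
is open. It is closed because $M'$ is closed, and because the identity theorem
applies on $M$ to the pullback of an analytic defining function of $M'$.

Write $\Delta(\delta_tZ)=t^d(\Delta_0(Z)+O(t))$ with $\Delta_0\not\equiv0$, and
choose $q\in R$ with $\Delta_0(q)\neq0$. Take a small open box $U$ centered at
$q$ and a small $\varepsilon>0$ such that
\begin{equation}\label{lower}
|\Delta(\delta_tZ)|\geq c|t|^d,\qquad t\in\bC,\ 0<|t|<\varepsilon,\ Z\in U,
\end{equation}
for some $c>0$. By the implicit function theorem we may also arrange that the
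set $\{\rho_t(Z)=0\}$ in $(-\varepsilon,\varepsilon)\times U$ is the graph of a
function $\im w=\varphi(t,z,\re w)$ over a box. Let $\Gamma$ be the part of this
graph where $t>0$. Then $\Gamma$ is connected, its closure contains
$\{0\}\times(M_0\cap U)$, and for small $\varepsilon$ the mapping
$(t,Z)\mapsto\delta_tZ$ sends it into $M\setminus E$.

Continue $H$ within $M\setminus E$ to a point $\delta_{t_1}Z_1$ with
$(t_1,Z_1)\in\Gamma$. By \eqref{lower}, the germ $H(\delta_tZ)$ at $(t_1,Z_1)$
continues along every path in $\{0<|t|<\varepsilon\}\times U$. This domain has
fundamental group $\mathbb Z$, and there are finitely many branches. So for some
$m$ the germ $H(\delta_{s^m}Z)$ at $(t_1^{1/m},Z_1)$ extends to a single-valued
holomorphic mapping $F$ on $\{0<|s|<\varepsilon^{1/m}\}\times U$. Continuation
along $\Gamma$ gives \eqref{into} for $s>0$.

The $j$th component of $F$ is a root of $P_j(\delta_{s^m}Z,\cdot)$. The
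coefficients of this polynomial are bounded, and by \eqref{lower} the leading
one has modulus at least $c'|s|^{md}$ for some $c'>0$. Hence $|F|\leq
C|s|^{-md}$, and $F=\sum_{k\geq k_0}s^kF_k(Z)$ with $F_{k_0}\not\equiv0$.
Suppose $k_0<0$. Since $M'$ is bounded, $s^{-k_0}F\to0$ as $s\downarrow0$ with
$(s^m,Z)\in\Gamma$. Then $F_{k_0}$ vanishes on $M_0\cap U$, and so identically,
which is absurd. Thus $F$ is holomorphic across $s=0$, and \eqref{into} holds at
$s=0$ because $M'$ is closed. Some $F_k$ is nonconstant because $H$ is.
\end{proof}

The second lemma is where the shape of $M_0$ is used.

\begin{lemma}\label{model}
Let $v$ be a real-valued, real analytic germ at $q\in R$ that vanishes on $M_0$.
Suppose that
\begin{equation}\label{hessian}
v_{Z_j\bar Z_k}=\langle f_{Z_j},f_{Z_k}\rangle_Z,\qquad 1\leq j,k\leq n+1,
\end{equation}
where $f$ is a holomorphic mapping into $\bC^{N+1}$, possibly constant, and
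$\langle\cdot,\cdot\rangle_Z$ is a positive definite Hermitian product that may
depend on $Z$. Then $v\equiv0$.
\end{lemma}

\begin{proof}
Write $v=a\rho_0$ with $a$ real analytic. For real $w$ this reads
$v=a|\re z|^4$, so
\[
v_{z_j}=v_{z_j\bar z_j}=0\quad\text{on }R,\qquad 1\leq j\leq n.
\]
By \eqref{hessian}, $f_{z_j}$ vanishes on $R$, and hence identically. By
\eqref{hessian} again, $v_{z_j}$ is holomorphic. It too vanishes on $R$, and
hence identically. As $v$ is real, it therefore depends on $w$ alone. But the
projection to the $w$-plane of any neighborhood of $q$ in $M_0$ has interior
points. So $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{obstruction}$]
Suppose that a nonconstant local mapping into such a hypersurface $M'$ exists,
and take $F$ from Lemma~\ref{puiseux}. Let $\rho'$ be a real analytic, strictly
plurisubharmonic defining function for $M'$ near $F(0,q)$. For real $s$ near $0$
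and $Z$ near $q$, expand
\[
u(s,Z):=\rho'(F(s,Z))=\sum_{l\geq0}s^lu_l(Z).
\]
Let $F_\alpha$ be the first nonconstant coefficient of $F$, and let
$\langle\cdot,\cdot\rangle_Z$ be the complex Hessian of $\rho'$ at $F_0(Z)$. The
chain rule gives
\begin{equation}\label{chain}
u_{Z_j\bar Z_k}
=s^{2\alpha}\big\langle (F_\alpha)_{Z_j},(F_\alpha)_{Z_k}\big\rangle_Z
+O(s^{2\alpha+1}).
\end{equation}
In particular $u_{2\alpha}\not\equiv0$. Let $v=u_\gamma$ be the first
coefficient of $u$ that is not identically zero, so that $\gamma\leq2\alpha$. By
\eqref{chain}, $v$ satisfies \eqref{hessian}, with $f=F_\alpha$ if
$\gamma=2\alpha$ and with $f=0$ if $\gamma<2\alpha$.

By \eqref{into}, the function $s^{-\gamma}u=v+O(s)$ vanishes where $s>0$ and
$\rho_{s^m}(Z)=0$. Letting $s\downarrow0$, we see that $v$ vanishes on $M_0$.
Lemma~\ref{model} now gives $v\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{closed} and \ref{compact}; an example}

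Let $M\subset\bC^{n+1}$ be the zero set of
\[
\rho=-\im w+|\re z|^4+(|z|^2+|w|^2)^3 .
\]
This function is convex, tends to $+\infty$ at infinity, and is negative at
$(0,i/2)$. So $d\rho\neq0$ on $M$, and $M$ is the boundary of a bounded convex
domain. In particular it is compact and connected. The first two terms of $\rho$
are plurisubharmonic, and the third is strictly plurisubharmonic away from $0$.
Hence $M$ is strictly pseudoconvex away from $0$, while its Levi form vanishes
at $0$. The third term has weight at least $6$, so Theorem~\ref{obstruction}
applies. This proves Theorem~\ref{compact}.

The only point of $M$ with $w=0$ is the origin. The mapping
$\Phi(z,w)=(z/w,1/w)$ is a biholomorphic involution of $\{w\neq0\}$. Therefore
$\hat M=\Phi(M\setminus\{0\})$ is a connected, strictly pseudoconvex
hypersurface. It is closed in $\bC^{n+1}$, because $\Phi(Z)\to\infty$ as $Z\to0$
in $M$. It is real algebraic, because the polynomial
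\[
|w|^8\rho\circ\Phi=|w|^6\im w+|\re(z\bar w)|^4+|w|^2(1+|z|^2)^3
\]
vanishes on it. If $H$ is a local mapping of $\hat M$ into a compact, strictly
pseudoconvex, real algebraic hypersurface, then $H\circ\Phi$ is a local mapping
of $M$ into the same target, and so is constant. This proves
Theorem~\ref{closed}.

\section{A proof of the algebraicity theorem}\label{alg}

A reader who accepts Theorem~\ref{huang} may skip this section. The plan, to
prove algebraicity first along Segre varieties, goes back to Webster \cite{W77}.
The use of a holomorphic vector annihilated by the gradients of the relations
that $H$ satisfies is adapted from the regularity theory of CR mappings; see
Berhanu and Xiao \cite{BX} and Lamel and Mir \cite{LM}. We also use the
classical fact that a holomorphic function on a polydisc is algebraic if its
restriction to every line parallel to a coordinate axis is algebraic
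\cite[Chapter IX]{BM}.

\begin{proof}[Proof of Theorem~$\ref{huang}$]
We work near a point $p=(z^0,w^0)\in M$, which we are free to move slightly.
After a linear change of coordinates, $M$ is given by $\bar w=\theta(Z,\bar z)$
with $\theta$ holomorphic and algebraic. For $(Z,\chi)$ near $(p,\bar z^0)$, put
\[
\zeta=\zeta(Z,\chi)=(\chi,\theta(Z,\chi)).
\]
We identify $M$ with $\{(Z,\bar z):Z\in M\}$, where $\zeta=\bar Z$. This is a
totally real submanifold of dimension $2n+1$, so a holomorphic function of
$(Z,\chi)$ that vanishes on $M$ is zero. Let $\rho'(Z',\zeta')$ be the
complexification of an algebraic, strictly plurisubharmonic defining function
for $M'$ near $H(p)$. For a holomorphic $h$, write
$\bar h(\zeta)=\overline{h(\bar\zeta)}$.

Call a germ at $(H(p),p,\bar z^0)$ a \emph{relation} if it has the form
\[
r(Z',Z,\chi)=A\big(Z',Z,\chi,b(\zeta(Z,\chi))\big),
\]
with $A$ algebraic and $b$ a holomorphic mapping near $\bar p$, and if
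$r(H(Z),Z,\chi)\equiv0$. If $r$ is a relation, then so is $r_{\chi_j}$, as one
sees by adjoining to $b$ its first derivatives. Let $\mathcal K$ be the field of
meromorphic germs in $(Z,\chi)$, and let
\[
V=\{\xi\in\mathcal K^{N+1}:\ r_{Z'}(H(Z),Z,\chi)\cdot\xi=0
\text{ for every relation }r\}.
\]
By the product rule, $V$ is stable under each $\partial/\partial\chi_j$.

We claim that $V=0$. If not, choose a nonzero $\xi\in V$ with as few nonzero
entries as possible, one of them equal to $1$. Then $\xi_{\chi_j}\in V$ has
fewer nonzero entries, so it vanishes. Thus $\xi$ depends only on $Z$, and after
clearing denominators we may assume it is holomorphic. Since
$\rho'(Z',\bar H(\zeta))$ is a relation,
\[
\rho'_{Z'}(H(Z),\bar H(\zeta))\cdot\xi(Z)=0 .
\]
Restricting this identity to $M$ and conjugating it shows that
$\rho'_{\zeta'}(Z',\bar H(\zeta))\cdot\bar\xi(\zeta)$ is a relation as well.
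Using $\xi\in V$ once more, we get
\[
\sum_{j,k}\rho'_{Z'_j\zeta'_k}(H,\bar H)\,\xi_j\bar\xi_k=0\quad\text{on }M.
\]
By strict plurisubharmonicity, $\xi$ vanishes on $M$, and hence identically.
This contradiction proves the claim.

So there are $N+1$ relations whose Jacobian determinant with respect to $Z'$,
taken at $Z'=H(Z)$, is not identically zero. It is nonzero at some point of $M$,
and we move $p$ there. The implicit function theorem gives
\[
H(Z)=B\big(Z,\chi,b(\chi,\theta(Z,\chi))\big)
\]
with $B$ algebraic and $b$ holomorphic. Thus, for each fixed $\chi$, the mapping
$H$ agrees with an algebraic mapping on each level set of $\theta(\cdot,\chi)$.

Levi nondegeneracy says that $\theta_Z,\theta_{Z\chi_1},\dots,\theta_{Z\chi_n}$
are linearly independent at $(p,\bar z^0)$. Hence the vectors $\theta_Z(p,\chi)$
span $\bC^{n+1}$ as $\chi$ varies near $\bar z^0$. We can therefore choose
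$\chi^0,\dots,\chi^n$ so that the algebraic functions $y_k=\theta(Z,\chi^k)$ are
local coordinates at $p$. As $n\geq1$, every line parallel to a $y$-axis lies in
a level set of some $y_k$. So $H$ is algebraic in each $y_k$ separately, and
hence algebraic.
\end{proof}

\section{Concluding remarks}

Ebenfelt and Son deduce their two existence theorems from a more general
obstruction \cite[Theorem 1.3]{ES}. It allows any minimal, real analytic source
that is $k$-nondegenerate at some point for some $k\geq2$. We have not reproved
that statement. Our argument needs an algebraic source, and it is short because
the model $M_0$ is chosen to degenerate along $R$.

The question that closes \cite{ES} asks for a compact, real algebraic source
that is strictly pseudoconvex everywhere and admits no nonconstant local mapping
into a sphere. Huang and Xiao \cite{HX} found such hypersurfaces in $\bC^2$,
using a rationality theorem for mappings into spheres. Their examples cannot
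serve for Theorem~\ref{closed}, since each of them is itself an admissible
target.

\end{document}
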